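# A Kazhdan–Lusztig character formula for rational Cherednik algebras in complex rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the characters of all simple lowest weight modules over the rational Cherednik algebra of $S_\nu\ltimes(\mathbb Z/\ell)^\nu$. The result holds for every complex rank $\nu\notin\mathbb Z_{\ge0}$ and all parameters with $c\neq0$, and the answer is given by affine Kazhdan–Lusztig polynomials. For $\ell=1$ we also determine exactly which Verma objects are reducible and which have infinite length.

## 1. Introduction

### Previous work

Deligne [D] and Knop [Kn] interpolated the representation categories of $W_n=S_n\ltimes(\mathbb Z/\ell)^n$ to complex rank $\nu$. Etingof [E] used these categories to define modules over degenerate affine Hecke algebras and Cherednik algebras in complex rank. Mathew [Ma] developed a constructibility method which compares such categories at transcendental rank with their classical counterparts. It gives no information at the exceptional ranks.

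Etingof predicted new degeneration phenomena when both the rank and the continuous parameter are rational. He wrote that they "cannot be understood by interpolation arguments, and their study will likely require new ideas" [E, §1]. His example is the Cherednik category $\mathcal O$.

The best results I know for this category are due to Entova Aizenbud [EA1], for $\ell=1$. She computed simple characters at generic points of curves of reducibility in the $(c,\nu)$-plane. She proved that a Verma object of infinite length can exist only if $c\in\mathbb Q_{<0}$, and gave an example for each such $c$. The characters at general special points were left open.

In integer rank, the characters are known by work of Rouquier [R], Rouquier–Shan–Varagnolo–Vasserot [RSVV] and Losev [L]. For a different family in Etingof's program, parabolic category $\mathcal O$ of $\mathfrak{gl}_t$, Wan [W] obtained character formulas at admissible parameters.

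### Results

Fix $\ell\ge1$, $\nu\in\mathbb C\setminus\mathbb Z_{\ge0}$, $\kappa\in\mathbb C^\times$, and $\beta_a\in\mathbb C$ for $a\in\mathbb Z/\ell$. The usual parameter of the transpositions is $c=-1/\kappa$, and the $\beta_a$ encode the remaining parameters. Put $h_a=a\kappa/\ell+\beta_a$ for $a\in\mathbb Z$.

The Verma objects $\Delta(\tau)$ and their simple quotients $L(\tau)$ are labelled by $\ell$-multipartitions $\tau=(\tau^a)$ of arbitrary size. Define
$$\tau[\nu]^0=(\nu-|\tau|,\tau^0_1,\tau^0_2,\dots),\qquad \tau[\nu]^a=\tau^a\quad(a\ne0).$$
For an array $\eta=(\eta^a_i)$ put
$$z(\eta)=\sum_{a,i}\Big(\tfrac12\eta^a_i(\eta^a_i+1-2i)-\beta_a\eta^a_i\Big).$$
Write $z(\tau)=z(\tau[\nu])$ and $m(\tau,\sigma)=\ell\,(z(\sigma)-z(\tau))/\kappa$.

For $N>|\tau|$ set
$$u_{aN+i}=\tau[\nu]^a_i-i-h_a\qquad(a\in\mathbb Z,\ 1\le i\le N).$$
Let $\Lambda_\tau$ be the weight of the affine Kac–Moody algebra $\widehat{\mathfrak{sl}}_{\ell N}$ determined by
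$$\langle\Lambda_\tau+\rho,\alpha_k^\vee\rangle=u_k-u_{k+1}\quad(k\in\mathbb Z/\ell N),\qquad(\Lambda_\tau+\rho,\Lambda_\tau+\rho)=0.$$
The level of $\Lambda_\tau+\rho$ is $\kappa$. Let $\mathfrak p$ be the standard parabolic obtained by deleting the simple roots $\alpha_1$ and $\alpha_{aN}$ ($a\in\mathbb Z/\ell$). Let $M^{\mathfrak p}(\Lambda_\tau)$ be the parabolic Verma module. On both sides, $J^j$ denotes the Jantzen filtration for the deformation $\kappa\mapsto\kappa+\varepsilon$ with $\nu,\beta$ fixed, and $J^0$ is the whole module.

**Theorem A.** *Given $\tau$ and $\sigma$, for all sufficiently large $N$ and all $j\ge0$,*
$$[J^j\Delta(\tau):L(\sigma)]=[J^jM^{\mathfrak p}(\Lambda_\tau):L(\Lambda_\sigma)].$$
*Let $k_{\tau\sigma}$ be the coefficient in $\operatorname{ch}L(\Lambda_\tau)$ of the ordinary Verma character of highest weight $\Lambda_\sigma$. It is independent of $N\gg0$, and*
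$$\operatorname{ch}L(\tau)=\sum_\sigma k_{\tau\sigma}\,q^{m(\tau,\sigma)}\operatorname{ch}\Delta(\sigma).$$
*Only $\sigma$ with $m(\tau,\sigma)\in\mathbb Z_{\ge0}$ and $|\sigma|\le|\tau|+m(\tau,\sigma)$ contribute.*

The numbers $k_{\tau\sigma}$ are given by the theorem of Kashiwara and Tanisaki [KT]. Write $\Lambda_\tau=w\cdot\lambda$ with $w$ in the integral Weyl group. If $\kappa\notin\mathbb Q_{>0}$, take $\lambda+\rho$ antidominant and $w$ shortest. If $\kappa\in\mathbb Q_{>0}$, take $\lambda+\rho$ dominant and $w$ longest. Then, respectively,
$$k_{\tau\sigma}=\sum_{y\cdot\lambda=\Lambda_\sigma}\operatorname{sgn}(yw)P_{y,w}(1),\qquad k_{\tau\sigma}=\sum_{y\cdot\lambda=\Lambda_\sigma}\operatorname{sgn}(yw)Q_{w,y}(1).$$
Here $P$ and $Q$ are the Kazhdan–Lusztig and inverse Kazhdan–Lusztig polynomials of the integral Weyl group.

**Theorem B.** *Let $\ell=1$, $c\ne0$ and $\nu\notin\mathbb Z_{\ge0}$. Put $G_\tau=\mathbb Z\setminus\{\tau_i-i:i\ge1\}$.*

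1. *$\Delta(\tau)$ is reducible if and only if at least one of the following holds:*
   - *(I) the standard module of lowest weight $\tau$ over the ordinary Cherednik algebra $H_c(S_{|\tau|})$ is reducible;*
   - *(II) $\nu=|\tau|+g-r/c$ for an integer $r\ge1$ and some $g\in G_\tau$ with $g<\tau_1-1$;*
   - *(III) $\nu=|\tau|+g+r/c$ for an integer $r\ge1$ and some $g\in G_\tau$.*
2. *$\Delta(\tau)$ has infinite length if and only if $c\in\mathbb Q_{<0}$ and $\nu\in\mathbb Z+c^{-1}\mathbb Z$. In particular, either all Verma objects have infinite length or none does.*

### Method

There is a natural map $\pi$ from an affine parabolic Verma module to the Schur–Weyl dual of $\Delta(\tau)$. We show that its adjoint $\iota$ has no poles. We then show that in each degree $\pi\iota$ is a *monic polynomial in the auxiliary integer $N$*. It is therefore invertible for large $N$ at any prescribed parameter, however degenerate. This gives an inequality between multiplicities, and a comparison of Jantzen sum formulas makes it an equality.

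The map $\pi$ and the shape of formula (7) below come from the coinvariants functors of Suzuki [S2] and Varagnolo–Vasserot [VV]. The idea of comparing contravariant forms appears in [S1]. The leading term argument in §4 is that of Jantzen and Kac–Kazhdan [KK]. Schur–Weyl duality in complex rank is due, for $\ell=1$, to [E, EA2].

## 2. Cherednik algebras in complex rank

### 2.1. Integer rank

A $W_n$-module is an $S_n$-module with a compatible grading by *colours* $(a_1,\dots,a_n)\in(\mathbb Z/\ell)^n$. The Cherednik algebra is generated by $W_n$, commuting elements $x_j$, and commuting elements $y_j$. The group $S_n$ permutes these generators, $x_j$ raises $a_j$ by one, and $y_j$ lowers it by one. On a vector of colour $(a_1,\dots,a_n)$,
$$[y_l,x_j]=-\delta_{a_l,a_j+1}\,s_{jl}\quad(l\ne j),\qquad [y_j,x_j]=h_{a_j+1}-h_{a_j}+\Omega_j,\tag{1}$$
where $\Omega_j=\sum_{l\neq j}\delta_{a_l,a_j}s_{jl}$. This is the usual presentation with $y_j$ multiplied by $\kappa/\ell$.

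The Euler element
$$\mathrm{eu}=\sum_j\big(x_jy_j+\tfrac12\Omega_j-\beta_{a_j}\big)$$
satisfies $[\mathrm{eu},x_j]=(\kappa/\ell)x_j$ and $[\mathrm{eu},y_j]=-(\kappa/\ell)y_j$. On a lowest weight space labelled by a multipartition $\lambda$ of $n$, it acts by $z(\lambda)$.

### 2.2. Interpolation

Let $U$ be a finite set coloured by $\mathbb Z/\ell$. Let $[U]$ be the $W_n$-module with basis the injections $f:U\to\{1,\dots,n\}$, where $f$ has the colour of $u$ at position $f(u)$ and colour $0$ elsewhere. For $n\gg0$, the spaces $\operatorname{Hom}([U],[U'])$ have bases of partial gluings of $U$ and $U'$, and composition is polynomial in $n$.

Adjoin finite direct sums, and invariants under groups of colour-preserving permutations of $U$. This gives a category $\mathcal D$ over a polynomial ring in the rank. Specializing the rank to $\nu$ and splitting idempotents gives $\mathcal C=\operatorname{Rep}(W_\nu)$. We use these standard facts [D, Kn, Mo]:

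- $\mathcal C$ is a semisimple rigid tensor category, with simple objects $X_\tau$ indexed by all $\ell$-multipartitions.
- Multiplicities of $X_\tau$ in objects of $\mathcal D$, and in tensor products, equal the corresponding multiplicities of the irreducible $W_n$-module $\tau[n]$ for $n\gg0$.

Let $\mathfrak h$ interpolate the span of the $x_j$. Tensoring with $\mathfrak h$ or $\mathfrak h^*$ increases the size of a label by at most one.

As in [E], a Cherednik module is an ind-object $M$ of $\mathcal C$ with maps $x:\mathfrak h\otimes M\to M$ and $y:\mathfrak h^*\otimes M\to M$ satisfying the interpolated relations. The Verma object $\Delta(Y)=S(\mathfrak h)\otimes Y$ is graded with $Y$ in degree zero. We put $\Delta(\tau)=\Delta(X_\tau)$.

For a graded module, $\operatorname{ch}M=\sum_dq^d[M_d]\in K_0(\mathcal C)[[q]]$, and $M\langle m\rangle$ is $M$ with degrees raised by $m$. Since $\operatorname{ch}L(\sigma)=[X_\sigma]+O(q)$, the character determines all composition multiplicities. The operator $\mathrm{eu}-(\kappa/\ell)\deg$ is scalar on $\Delta(\tau)$. Hence every composition factor $L(\sigma)\langle m\rangle$ satisfies
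$$\kappa m/\ell=z(\sigma)-z(\tau).\tag{2}$$
This holds for $\kappa=0$ as well.

### 2.3. Lattices

Define $B\in\operatorname{End}\Delta(Y)_d$ by
$$Bf=\sum_{|\gamma|=d}\frac{x^\gamma}{\gamma!}\otimes y^\gamma f.$$
Then $By_j=\partial_jB$, where $\partial_j=\partial/\partial x_j$. By (1), $y_j-(\kappa/\ell)\partial_j$ is independent of $\kappa$. Therefore
$$B=(\kappa/\ell)^d\,\mathrm{id}+\text{lower powers of }\kappa.\tag{3}$$

Let $R=\mathbb C[[\varepsilon]]$, and let $\Delta_R$ be the Verma object over $R$ with parameter $\kappa+\varepsilon$. Put
$$\nabla_R=B^{-1}\Delta_R\subset\Delta_R[\varepsilon^{-1}],\qquad J^j\Delta=\text{image of }\Delta_R\cap\varepsilon^j\nabla_R\text{ in }\Delta.$$
These constructions are natural in $Y$.

For $Y\in\mathcal D$, the standard basis gives a form on $Y$. It extends to a contravariant form on $\Delta(Y)$, for which $x_j$ is adjoint to $y_j$, and $\nabla_R$ is the dual lattice. So $\nabla_R$ and $J^j\Delta$ are submodules. The same follows for every $Y\in\mathcal C$ by passing to summands.

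The image of $\Delta(\tau)\to\nabla(\tau):=\nabla_R/\varepsilon\nabla_R$ is $L(\tau)$. Moreover, $B$ identifies $\nabla(\tau)$ with $S(\mathfrak h)\otimes X_\tau$, with $y_j$ acting by $\partial_j$. Thus $\nabla(\tau)$ is the cofree graded $S(\mathfrak h^*)$-module on $X_\tau$.

## 3. The affine Lie algebra

### 3.1. Definitions

Let $V=\bigoplus_{a\in\mathbb Z/\ell}V_a$ with $V_a=\mathbb C^N$, and put $\mathfrak g_r=\bigoplus_a\operatorname{Hom}(V_a,V_{a-r})$. Let $\beta\in\mathfrak g_0$ act on $V_a$ by $\beta_a$. Let $\widehat{\mathfrak g}$ be spanned by a central element $1$, always acting as the identity, and the elements $X[r]$ for $r\in\mathbb Z$, $X\in\mathfrak g_r$. The bracket is
$$\big[X[r],Y[s]\big]=[X,Y][r+s]+\delta_{r+s,0}\Big(r\big(\tfrac\kappa\ell-N\big)\operatorname{tr}XY+\tfrac r\ell\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}(\beta[X,Y])\Big).\tag{4}$$
Give $X[r]$ degree $-r$. Put $\mathfrak u^\pm=\bigoplus_{\pm r>0}\mathfrak g_r[r]$ and $\mathfrak b^\pm=\mathfrak g_0\oplus\mathfrak u^\pm$.

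A sum over $E\in\mathfrak g_{-k}$ will run over the matrix units, and $E^*\in\mathfrak g_k$ denotes the transpose. For $X\in\mathfrak g_r$ with $r\geq1$, matrix multiplication gives
$$\sum_{E\in\mathfrak g_{-k}}EE^*=N,\qquad\sum_{k=1}^r\sum_{E\in\mathfrak g_{-k}}[X,E]E^*=rNX-\tfrac r\ell\operatorname{tr}X.\tag{5}$$

For a $\mathfrak g_0$-module $M$, let $\widehat\Delta(M)=U(\mathfrak u^-)\otimes M$ be the induced module, with $\mathfrak u^+M=0$. Define $\widehat\Delta_R$ using $\kappa+\varepsilon$. Let $\widehat\nabla_R\subset\widehat\Delta_R[\varepsilon^{-1}]$ consist, in degree $d$, of the vectors $w$ with $U(\mathfrak u^+)_{-d}\,w\subset M\otimes R$. Define $J^j\widehat\Delta$ and $\widehat\nabla$ as in §2.3. By construction, $\widehat\nabla$ has no nonzero $\mathfrak u^+$-invariants in positive degree.

Suppose $M$ has finite-dimensional weight spaces and a nondegenerate contravariant form. The form extends to $\widehat\Delta(M)$, with $X[r]$ adjoint to $X^*[-r]$, and $\widehat\nabla_R$ is the dual lattice.

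**Lemma 1.** *On each weight space of $\widehat\Delta(M)_d$, the determinant of this form is a nonzero polynomial in $\kappa$. Its degree is the total number of factors from $\mathfrak u^-$ in a PBW basis of that space.*

*Proof.* Each factor of $\kappa$ uses up one raising and one lowering operator. So the pairing of monomials of lengths $s,s'$ has degree at most $\min(s,s')$. For $s=s'$, the coefficient of $\kappa^s$ comes from central terms only. It is the nondegenerate form on $S^s(\mathfrak u^-)\otimes M$ induced by $(r/\ell)\operatorname{tr}(X^*Y)$ on $\mathfrak g_{-r}[-r]$. ∎

Let $\mathfrak l=\mathfrak{gl}_1\oplus\mathfrak{gl}_{N-1}\oplus\mathfrak{gl}_N^{\oplus(\ell-1)}\subset\mathfrak g_0$, where $\mathfrak{gl}_1$ corresponds to the first basis vector of $V_0$. For an $\mathfrak l$-dominant weight $\eta$, let $M(\eta)$ be the parabolic Verma module of $\mathfrak g_0$. Put $\widehat\Delta(\eta)=\widehat\Delta(M(\eta))$, with simple quotient $\widehat L(\eta)$. In this notation we abbreviate $\tau[\nu]$ to $\tau$.

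The Segal–Sugawara operator is
$$\widehat{\mathrm{eu}}=\sum_{k\ge1}\sum_{E\in\mathfrak g_{-k}}E[-k]E^*[k]+\tfrac12\sum_{E\in\mathfrak g_0}E[0]E^*[0]-\big(\beta+\tfrac N2\mathrm{Id}\big)[0].$$
It satisfies the usual relation $[\widehat{\mathrm{eu}},X[r]]=-(r\kappa/\ell)X[r]$, and acts on $M(\eta)$ by $z(\eta)$. So (2) also constrains the composition factors $\widehat L(\eta)\langle m\rangle$ of affine standard modules, for every $\kappa\in\mathbb C$.

The traceless part of $\widehat{\mathfrak g}$ is the derived affine algebra of $\mathfrak{sl}_{\ell N}$ with its centre specialized. Number the basis of $V$ cyclically, so that $V_a$ has indices $aN+1,\dots,aN+N$. The Chevalley generators are $e_k=E_{k,k+1}[0]$ for $N\nmid k$ and $e_k=E_{k,k+1}[1]$ for $N\mid k$, together with their adjoints $f_k$. For $k=aN$, formula (4) gives
$$[e_k,f_k]=(E_{kk}-E_{k+1,k+1})[0]+h_a-h_{a-1}-N.$$
Hence the highest weight of $\widehat\Delta(\tau)$ is $\Lambda_\tau$.

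The elements $\mathrm{Id}[\ell r]$, $r\neq0$, generate a Heisenberg algebra commuting with the traceless part. It is nondegenerate since $\kappa\ne0$. Thus $J^j\widehat\Delta(\tau)$ and $\widehat L(\tau)$ are the tensor products of its Fock module with $J^jM^{\mathfrak p}(\Lambda_\tau)$ and $L(\Lambda_\tau)$. We may therefore prove Theorem A using $\widehat{\mathfrak g}$.

### 3.2. Schur–Weyl duality

In integer rank put $\mathsf SY=V^{\otimes n}\otimes_{W_n}Y$. It is spanned by tensors $v\otimes f$ with matching colours, subject to $s_{jl}v\otimes f=v\otimes s_{jl}f$.

Its weight space of weight $\alpha$ is $\operatorname{Hom}(M^\alpha,Y)$. Here $M^\alpha\in\mathcal D$ is obtained by taking $\alpha^a_i$ points of colour $a$ for each $(a,i)\ne(0,1)$, and symmetrizing each of these groups of points. The object $M^\alpha$ does not involve the coordinate $\alpha^0_1$. So the same formula defines an exact functor $\mathsf S$ from $\mathcal C$ to $\mathfrak g_0$-modules, whose weights have coordinate sum $\nu$.

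If $P$ is a module over the $y_j$, respectively the $x_j$, then $\mathsf SP$ is a module over $\mathfrak b^+$, respectively $\mathfrak b^-$, through
$$X[r]=\sum_jX_j\otimes y_j^r,\qquad X[-r]=\sum_jX_j\otimes x_j^r\qquad(r\ge0).$$

We use interpolation only to transfer identities, as follows. Let $Y\in\mathcal D$. For $n\gg0$, each weight space of $\mathsf S\Delta(Y)_d$ has a basis independent of $n$. Consider an operator given by a finite formula in $X_j,x_j,y_j,\partial_j,s_{jl}$ and colour projections, with all indices summed. Its matrix is polynomial in $n$ and $\kappa$, and its value at $n=\nu$ is the corresponding operator in complex rank. So an identity among such operators which holds for $n\gg0$ holds at $\nu$. By naturality in $Y$, it then holds for all $Y\in\mathcal C$.

For $Y\in\mathcal D$, identify coinvariants with invariants and restrict the product forms. This gives contravariant forms on $\mathsf SY$ and $\mathsf S\Delta(Y)$, again with polynomial matrices. On $\operatorname{Hom}(M^\alpha,Y)$ the form is a nonzero constant times the trace pairing $\operatorname{tr}(\phi^t\psi)$. It is nondegenerate at $\nu$ because $\mathcal C$ is semisimple.

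**Lemma 2.** *Fix $\tau$ and $d$. The following hold for $N\gg0$.*

*(a) $M(\tau)$ is simple and $\mathsf SX_\tau\cong M(\tau)$.*

*(b) Suppose $M(\eta)$ occurs in a parabolic Verma filtration of $(V\otimes V^*)^{\otimes s}\otimes M(\tau)$, where $s\le m\le d$, and $\kappa m/\ell=z(\eta)-z(\tau)$. Then $\eta=\sigma[\nu]$ for a multipartition $\sigma$ with $|\sigma|\le|\tau|+m$.*

*(c) Every composition factor $\widehat L(\eta)\langle m\rangle$ of $\widehat\Delta(\tau)$ with $m\le d$ has $\eta$ of this form.*

*Proof.* (a) The $\rho$-shifted weight of $\mathfrak{gl}(V_0)$ is $(\nu-|\tau|,\tau^0_1-1,\tau^0_2-2,\dots)$. If $\nu\notin\mathbb Z$, its first entry is the only nonintegral one. If $\nu\in\mathbb Z_{<0}$ and $N>|\tau|-\nu$, its first entry repeats one of the others. In either case, no other $\mathfrak l$-dominant weight lies in its integral dot orbit. So $M(\tau)$ is simple.

The weight multiplicities of $\mathsf SX_\tau$ are the stable weight multiplicities of the finite-dimensional module of highest weight $\tau[n]$. By Weyl's formula they are those of $M(\tau)$. A module with the character of a simple highest weight module is isomorphic to it.

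(b) Apart from its first coordinate, $\eta$ consists of a multipartition $\sigma$ at the beginnings of the blocks and the negative of a multipartition $\gamma$ at their ends. We have $|\sigma|\le|\tau|+s$ and $|\gamma|\le s$. The first coordinate is $\nu-|\sigma|+|\gamma|$. Substitution gives
$$z(\eta)=N|\gamma|+(\text{a number depending on }\sigma,\gamma\text{ but not on }N).$$
There are finitely many possible pairs $(\sigma,\gamma)$. For large $N$, the assumed equation therefore forces $\gamma=\varnothing$.

(c) The simple $\mathfrak g_0$-module of highest weight $\eta$ is a factor of some $M(\eta')$ in a parabolic Verma filtration of $U(\mathfrak u^-)_m\otimes M(\tau)$. Then $z(\eta')=z(\eta)$, so (2) and (b) give $\eta'=\sigma[\nu]$. By (a), applied to the finitely many possible $\sigma$, we get $\eta=\eta'$. ∎

In particular, for $N\gg0$ the functor $\mathsf S$ is fully faithful on objects whose constituents have labels of a given bounded size.

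## 4. The two sum formulas

Define integers $b_{\sigma,m}$, depending on $\tau$, by
$$q\frac{d}{dq}\operatorname{ch}\Delta(\tau)=\sum_{\sigma,\ m\ge1}b_{\sigma,m}\,q^m\operatorname{ch}\Delta(\sigma).$$
They vanish unless $|\sigma|\le|\tau|+m$. Write $\sum'$ for a sum over the pairs $(\sigma,m)$ with $m\geq1$ which satisfy (2).

**Proposition 3.** *We have*
$$\sum_{j\ge1}\operatorname{ch}J^j\Delta(\tau)={\sum}'\,b_{\sigma,m}\,q^m\operatorname{ch}\Delta(\sigma).$$
*For fixed $\tau,d$ and $N\gg0$, we also have*
$$\sum_{j\ge1}\operatorname{ch}J^j\widehat\Delta(\tau)\equiv{\sum}'\,b_{\sigma,m}\,q^m\operatorname{ch}\widehat\Delta(\sigma)\pmod{q^{d+1}}.$$

*Proof.* **Reduction to degrees.** This step applies to both sides. Let $\kappa$ range over all of $\mathbb C$.

At each $\kappa$, the sum $\sum_{j\geq1}\operatorname{ch}J^j$ records orders of vanishing of determinants. These are the determinants of $B$ on multiplicity spaces, respectively of the affine form on weight spaces. Summing over all $\kappa$ gives the character $D$ which records the degrees of these determinants.

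For $j\ge1$, the submodule $J^j$ lives in positive degrees. By (2) and unitriangularity, its character is a combination of standard characters indexed by pairs which satisfy (2) and have $m\ge1$. Each pair with $m\ge1$ satisfies (2) for exactly one $\kappa$. Consequently, the Jantzen sum at $\kappa$ is obtained by expanding $D$ in standard characters and keeping the terms which satisfy (2).

On the Cherednik side, (3) gives $D=q\frac d{dq}\operatorname{ch}\Delta(\tau)$. This proves the first formula.

On the affine side, let $\xi_a$ be the alphabet of weights of $V_a$, and let $p_k$ be the power sums. Lemma 1 gives
$$D=\Big(\sum_{r,k\ge1}q^{rk}\sum_ap_k(\xi_{a+r})\,p_k(\xi_a^{-1})\Big)\operatorname{ch}\widehat\Delta(\tau)=:\sum_{\eta,m}\hat b_{\eta,m}\,q^m\operatorname{ch}\widehat\Delta(\eta).$$
The sum over $a$ is a virtual character formed from summands of $(V\otimes V^*)^{\otimes k}$. By Lemma 2(b), the terms with $m\le d$ which satisfy (2) have $\eta=\sigma[\nu]$ with $|\sigma|\le|\tau|+m$. Also $\sigma\ne\tau$, since $\kappa m\neq0$. It remains to show that $\hat b_{\sigma,m}=b_{\sigma,m}$ for $\sigma\ne\tau$.

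**Comparison of coefficients.** Both numbers may be computed in integer rank $n\gg0$. For $b$, this follows from §2.2. For $\hat b$, it follows from Weyl's formula, because the first coordinate stays larger than all the others.

Use symmetric functions in $\ell$ alphabets. We have $\mathsf S\Delta(Y)=\mathcal V^{\otimes n}\otimes_{W_n}Y$, where $\mathcal V_a=\bigoplus_{r\ge0}V_{a+r}x^r$. So passing from $Y$ to $\Delta(Y)$ acts on Frobenius characteristics by the ring homomorphism
$$\Psi:p_k(\xi_a)\mapsto\sum_{r\ge0}q^{rk}p_k(\xi_{a+r}).$$
With $p_k^\perp=k\,\partial/\partial p_k$, one checks on generators that
$$q\frac d{dq}\Psi=\Psi\circ\sum_{r,k\ge1}q^{rk}\sum_ap_k(\xi_{a+r})\,p_k(\xi_a)^\perp.$$
Hence
$$b_{\sigma,m}=\sum_{rk=m}\sum_a\big\langle p_k(\xi_{a+r})\,p_k(\xi_a)^\perp s_{\tau[n]},\ s_{\sigma[n]}\big\rangle.\tag{6}$$

For characters of $GL_N^\ell$, multiplication by $p_k(\xi_a^{-1})$ is adjoint to multiplication by $p_k(\xi_a)$. So for $N>|\tau|+d$, the number $\hat b_{\sigma,m}$ is given by (6) with the two operators in the opposite order. Their commutator is a scalar, which contributes nothing when $\sigma\ne\tau$. ∎

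## 5. The splitting

Let
$$\pi:\widehat\Delta(\mathsf SY)=U(\mathfrak u^-)\otimes\mathsf SY\longrightarrow\mathsf S\Delta(Y)$$
be the $\mathfrak b^-$-linear map which is the identity in degree zero.

**Proposition 4.** *For $Y\in\mathcal C$ there is a graded $\mathfrak b^+$-linear map $\iota:\mathsf S\Delta(Y)\to\widehat\Delta(\mathsf SY)$ with the following properties.*

*(a) It is polynomial in $\kappa$, natural in $Y$, and the identity in degree zero.*

*(b) $\iota(\mathsf S\nabla_R)\subset\widehat\nabla_R$ and $\pi(\widehat\nabla_R)\subset\mathsf S\nabla_R$.*

*(c) In degree $d$ we have $\pi\iota=\mathsf S(\theta_d)$. Here $\theta_d$ is a polynomial in $N$ with coefficients in $\operatorname{End}(\Delta(Y)_d)[\kappa]$, and its leading term is $N^d\,\mathrm{id}$.*

*Proof.* First take $Y\in\mathcal D$ and work in integer rank over $\mathbb C(\kappa)$. By Lemma 1, we can define $\iota$ by $(\iota u,w)=(u,\pi w)$. Since $\pi$ is $\mathfrak b^-$-linear, $\iota$ is $\mathfrak b^+$-linear. We claim that
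$$\iota(v\otimes x_jf)=\sum_{k\ge1}\sum_{E\in\mathfrak g_{-k}}E[-k]\;\iota\big(E^*_jv\otimes y_j^{k-1}f\big).\tag{7}$$
Here $v$ has colour $(a_1,\dots,a_n)$, and $f$ has the same colour except for $a_j-1$ at position $j$.

**Proof of (7).** Let $\delta(v,f)$ be the left side minus the right side. We show that, for $r\ge1$ and $X\in\mathfrak g_r$,
$$X[r]\,\delta(v,f)=\sum_l\delta(X_lv,\,y_l^rf).\tag{8}$$
Induction on $\deg f$ then shows that $\delta(v,f)$ is a $\mathfrak u^+$-invariant of positive degree. It vanishes by Lemma 1.

By $\mathfrak b^+$-linearity, the left side of (8) minus its right side is
$$\begin{aligned}\iota\Big(\sum_lX_lv\otimes[y_l^r,x_j]f\Big)&-\sum_{k,E}E[-k]\,\iota\big([X,E^*]_jv\otimes y_j^{r+k-1}f\big)\\&-\sum_{k,E}\big[X[r],E[-k]\big]\,\iota\big(E_j^*v\otimes y_j^{k-1}f\big).\end{aligned}$$
By invariance of the trace form, the terms with $k>r$ in the last sum cancel the middle sum. For $k\le r$, the element $[X,E][r-k]$ lies in $\mathfrak b^+$ and passes through $\iota$. It therefore suffices to prove
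$$\sum_lX_lv\otimes[y_l^r,x_j]f=C_jv\otimes y_j^{r-1}f+\sum_l\sum_{k=1}^r\sum_{E\in\mathfrak g_{-k}}[X,E]_lE_j^*v\otimes y_l^{r-k}y_j^{k-1}f,\tag{9}$$
where the central term of (4) contributes
$$C=r\big(\tfrac\kappa\ell-N\big)X+\tfrac r\ell\operatorname{tr}X-[\beta,X].$$

Relations (1) give
$$[y_j^r,x_j]f=(h_{a_j}-h_{a_j-r})\,y_j^{r-1}f+\sum_{l\ne j}\sum_{k=1}^r\delta_{a_l,a_j-k}\,s_{jl}\,y_l^{r-k}y_j^{k-1}f,$$
$$[y_l^r,x_j]f=-\sum_{k=1}^r\delta_{a_l-r,a_j-k}\,s_{jl}\,y_l^{r-k}y_j^{k-1}f\qquad(l\ne j).$$
By (5), the central term and the terms with $l=j$ on the right of (9) add up to
$$(h_{a_j}-h_{a_j-r})\,X_jv\otimes y_j^{r-1}f.$$
For $l\ne j$ we have
$$\sum_{E\in\mathfrak g_{-k}}E_lE_j^*v=\delta_{a_l,a_j-k}\,s_{jl}v,\tag{10}$$
and hence
$$\sum_{E\in\mathfrak g_{-k}}[X,E]_lE_j^*v=\delta_{a_l,a_j-k}\,s_{jl}X_jv-\delta_{a_l-r,a_j-k}\,s_{jl}X_lv.$$
Moving $s_{jl}$ across the tensor sign gives exactly the remaining terms on the left of (9). This proves (7).

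**Recursions.** In degree $d>0$ we have $f=\frac1d\sum_jx_j\partial_jf$. So (7) gives
$$\iota_d=\frac1d\sum_{k=1}^d\sum_{E\in\mathfrak g_{-k}}E[-k]\circ\iota_{d-k}\circ\sum_jE_j^*\otimes y_j^{k-1}\partial_j.\tag{11}$$
Apply $\pi$, which turns $E[-k]$ into $\sum_lE_l\otimes x_l^k$. Use (5) for $l=j$ and (10) for $l\neq j$. By induction we get $\pi\iota_d=\mathsf S(\theta_d)$, where
$$\theta_0=\mathrm{id},\qquad\theta_d=\frac1d\sum_j\sum_{k=1}^dx_j^k\,(N+\Omega_j)\,\theta_{d-k}\,y_j^{k-1}\partial_j.\tag{12}$$
The term with index $k$ has degree at most $d-k+1$ in $N$. The coefficient of $N^d$ is therefore $\frac1d\sum_jx_j\partial_j=\mathrm{id}$.

**Complex rank.** Formulas (11) and (12) are polynomial in $n$ and $\kappa$ in the sense of §3.2. Use them to define $\iota$ and $\theta$ at $n=\nu$. The $\mathfrak b^+$-linearity of $\iota$, its naturality, its adjointness to $\pi$, and $\pi\iota=\mathsf S\theta$ are all polynomial identities. They therefore hold at $\nu$.

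For $Y\in\mathcal D$, the lattices in (b) are dual to $\mathsf S\Delta_R$ and $\widehat\Delta_R$. Both $\pi$ and $\iota$ are defined over $R$, so adjointness gives (b). Statements (a)–(c) pass to direct summands, and so hold for all $Y\in\mathcal C$. ∎

**Corollary 5.** *Fix $\tau,d$ and let $N\gg0$. In degrees at most $d$, the map $\iota:\mathsf S\Delta(\tau)\to\widehat\Delta(\tau)$ is injective and sends $\mathsf SJ^j\Delta(\tau)$ into $J^j\widehat\Delta(\tau)$. In the same degrees, the induced map $\iota:\mathsf S\nabla(\tau)\to\widehat\nabla(\tau)$ satisfies*
$$\iota^{-1}\big(\widehat L(\tau)\big)=\mathsf SL(\tau).$$

*Proof.* The determinant of $\theta_e$ on each multiplicity space of $\Delta(\tau)_e$ is monic in $N$. So for $N\gg0$, all $\theta_e$ with $e\le d$ are invertible at $\varepsilon=0$, and hence over $R$.

The map $\mathsf S\theta=\pi\iota$ preserves both $\mathsf S\Delta_R$ and $\mathsf S\nabla_R$. Its determinant on each weight space is a unit, so it is bijective on both lattices. Therefore $(\mathsf S\theta)^{-1}\pi$ is a left inverse of $\iota$ which sends $\widehat\Delta_R$ to $\mathsf S\Delta_R$ and $\widehat\nabla_R$ to $\mathsf S\nabla_R$.

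Thus $\iota$ makes the pair of lattices $\mathsf S\Delta_R\subset\mathsf S\nabla_R$ a direct summand of the pair $\widehat\Delta_R\subset\widehat\nabla_R$. Since $M(\tau)$ is simple, $\widehat L(\tau)$ is the image of $\widehat\Delta(\tau)\to\widehat\nabla(\tau)$. All the assertions follow. ∎

## 6. Proof of Theorem A

For a subquotient $M$ of an affine standard module, put
$$\chi(M)=\sum_{\sigma,m}\,[M:\widehat L(\sigma)\langle m\rangle]\;q^m\operatorname{ch}L(\sigma).$$

**Lemma 6.** *Fix $\tau,d$ and let $N\gg0$. For every $j\ge0$,*
$$\operatorname{ch}J^j\Delta(\tau)\le\chi\big(J^j\widehat\Delta(\tau)\big)$$
*coefficientwise in degrees at most $d$.*

*Proof.* Take $N$ so large that three conditions hold: Lemma 2 holds for $\tau$; Corollary 5 holds for all labels of size at most $|\tau|+d$; and $\mathsf S$ is fully faithful on labels of size at most $|\tau|+2d$.

We compare the coefficients of $q^e[X_\mu]$ for $e\le d$. We may assume $|\mu|\le|\tau|+d$, since otherwise the left coefficient is zero. Let
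$$F=\bigoplus_{m=0}^eF_m,\qquad F_m=S^{e-m}(\mathfrak h^*)\otimes X_\mu.$$
This is the free $S(\mathfrak h^*)$-module on $X_\mu$ placed in degree $e$, modulo its part of negative degree. Define a left exact functor on graded $\mathfrak b^+$-modules by
$$\Phi(M)=\operatorname{Hom}^{\rm gr}_{\mathfrak b^+}(\mathsf SF,M).$$

A morphism $X_\mu\to J^j\Delta(\tau)_e$ extends to $F$. Applying $\mathsf S$ and then the injection $\iota$ gives
$$[J^j\Delta(\tau)_e:X_\mu]\le\dim\Phi\big(J^j\widehat\Delta(\tau)\big).\tag{13}$$

Next let $m\le e$ and $|\sigma|\le|\tau|+m$. We claim that
$$\dim\Phi\big(\widehat L(\sigma)\langle m\rangle\big)\le[L(\sigma)_{e-m}:X_\mu].\tag{14}$$
Let $\phi:\mathsf SF\to\widehat L(\sigma)\langle m\rangle\subset\widehat\nabla(\sigma)\langle m\rangle$ be a graded $\mathfrak b^+$-map. By full faithfulness, its component in degree $m$ is $\mathsf S(\psi_0)$ for some $\psi_0:F_m\to X_\sigma$. By cofreeness, $\psi_0$ extends to an $S(\mathfrak h^*)$-linear map $\psi:F\to\nabla(\sigma)\langle m\rangle$.

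The $\mathfrak b^+$-maps $\phi$ and $\iota\circ\mathsf S\psi$ agree in degree $m$. They therefore agree everywhere, because $\widehat\nabla(\sigma)$ has no $\mathfrak u^+$-invariants in positive degree. By Corollary 5 and faithfulness, $\psi$ takes values in $L(\sigma)\langle m\rangle$. So $\phi$ is determined by the restriction $X_\mu\to L(\sigma)_{e-m}$ of $\psi$, which depends linearly on $\phi$. This proves (14).

Each graded piece of $\widehat\Delta(\tau)$ has finite length over $\mathfrak g_0$. By Lemma 2(c), $J^j\widehat\Delta(\tau)$ therefore has a finite filtration in which each factor is either as in (14) or zero in degrees at most $e$. Left exactness of $\Phi$, together with (13) and (14), proves the lemma. ∎

We now prove the following statement by induction on $d$: for every $\tau$, all $N\gg0$ and all $j\geq0$,
$$\operatorname{ch}J^j\Delta(\tau)\equiv\chi\big(J^j\widehat\Delta(\tau)\big)\pmod{q^{d+1}}.\tag{15}$$
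The case $d=0$ follows from Lemma 2(a).

Let $d>0$. Modulo $q^{d+1}$, the sums $\sum'$ in Proposition 3 have finitely many terms, all with $m\ge1$. Characters determine multiplicities, so we may apply $\chi$ to the affine sum formula. Using the induction hypothesis for the finitely many $\sigma$ which occur, we obtain
$$\sum_{j\ge1}\chi\big(J^j\widehat\Delta(\tau)\big)\equiv{\sum}'b_{\sigma,m}\,q^m\chi\big(\widehat\Delta(\sigma)\big)\equiv{\sum}'b_{\sigma,m}\,q^m\operatorname{ch}\Delta(\sigma)=\sum_{j\ge1}\operatorname{ch}J^j\Delta(\tau).$$
Hence the inequalities of Lemma 6 are equalities for every $j\ge1$. Adding $\operatorname{ch}L(\tau)=\chi(\widehat L(\tau))$ to the case $j=1$ gives the case $j=0$. This proves (15).

The series $q^m\operatorname{ch}L(\sigma)$ with $m\le d$ are linearly independent modulo $q^{d+1}$. So (15) gives the equality of multiplicities in Theorem A when $m(\tau,\sigma)\in\mathbb Z_{\ge0}$. Otherwise both multiplicities vanish by (2).

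Finally, consider the finite set of pairs $(\sigma,m)$ with $0\le m\le d$ and $|\sigma|\le|\tau|+m$. For $N\gg0$, it is closed on both sides under passing from a standard module to its composition factors starting in degrees at most $d$. The two unitriangular decomposition matrices on this set agree, so their inverses agree.

By Weyl's formula for $\mathfrak l$, the coefficient of $\operatorname{ch}M^{\mathfrak p}(\Lambda_\sigma)$ in $\operatorname{ch}L(\Lambda_\tau)$ equals the coefficient $k_{\tau\sigma}$ of the ordinary Verma character. This gives the character formula and completes the proof. ∎

**Remark.** The argument also works for the ordinary Cherednik algebra of $W_n$. One takes multipartitions of $n$ as labels, puts $\mathfrak l=\mathfrak g_0$, and omits the interpolation. In particular, the first formula of Proposition 3 and formula (6) hold in integer rank.

## 7. Proof of Theorem B

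Let $\ell=1$ and $u=\nu-|\tau|$. Place beads at the integers $\tau_i-i$, so that $G_\tau$ is the set of holes. The long first row gives one additional bead, at $u$.

By the Murnaghan–Nakayama rule, the operator $p_kp_k^\perp$ in (6) lowers one bead by $k$ and then raises one bead by $k$. Raising a bead from $p$ to $p+k$ adds $kp+\binom k2$ to the content. So the terms of the sum formula, with $m=rk$, are of three types.

- **(I)** The additional bead does not move. Then $|\sigma|=|\tau|$. The coefficients and condition (2) are those of the sum formula for the standard module $\tau$ of $H_c(S_{|\tau|})$.
- **(II)** The additional bead rises, and an ordinary bead descends to a hole $g$. Then $z(\sigma)-z(\tau)=k(u-g)$, and (2) reads $u=g+r\kappa$.
- **(III)** The additional bead descends, and an ordinary bead rises to a hole $g$. Then $z(\sigma)-z(\tau)=k(g-u)$, and (2) reads $u=g-r\kappa$.

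**Part 1.** In types II and III, the partition $\sigma$ determines the move and has coefficient $\pm1$. So these terms cannot cancel. Every hole has a bead below it, and it has a bead above it exactly when $g<\tau_1-1$. Since $\Delta(\tau)$ is simple exactly when its Jantzen sum vanishes, Part 1 follows.

**Part 2, finite length.** If $c\notin\mathbb Q_{<0}$, all Verma objects have finite length by [EA1, Theorem 2]. That paper uses the reflection representation instead of the permutation representation. This removes a Weyl algebra factor and does not change lengths.

If $\nu\notin\mathbb Z+\kappa\mathbb Z$, only type I occurs, for every label. By induction on degree, all composition factors $L(\sigma)$ of $\Delta(\tau)$ have $|\sigma|=|\tau|$. Each occurs in a single degree, by (2), and with finite multiplicity. So the length is finite.

**Part 2, infinite length.** Now let $\kappa\in\mathbb Q_{>0}$ and $\nu\in\mathbb Z+\kappa\mathbb Z$. Group the terms of the sum formula as follows: all terms of type I form one group, and the terms of type II or of type III with a fixed pair $(g,r)$ form one group each.

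Each group is the whole Jantzen sum at some other parameter. For type I, keep $\kappa$ and make $\nu$ generic. For the other types, take $\kappa$ irrational on the line $u=g\pm r\kappa$. Verma characters do not depend on the parameters, so each group is a nonnegative character.

There are infinitely many pairs $(g,r)$ with $g\ge\tau_1$, $r\ge1$ and $u=g-r\kappa$. The group of type III attached to such a pair is
$$A_{g,r}=\sum_{i\ge1}(-1)^{i-1}q^{rk_i}\operatorname{ch}\Delta(\sigma^{(i)}),$$
where
$$k_i=g-\tau_i+i,\qquad\sigma^{(i)}=(g+1,\tau_1+1,\dots,\tau_{i-1}+1,\tau_{i+1},\dots).$$
Put $k_0=0$ and $\sigma^{(0)}=\tau$. Expanding the alternant of the Schur function $s_{(g,\tau)}(w^{-1},t_1,t_2,\dots)$ along the row of $w^{-1}$ gives
$$\sum_{i\ge0}(-1)^iw^{k_i}s_{\sigma^{(i)}}(t)=w^g\,s_{(g,\tau)}(w^{-1},t)\prod_j(1-wt_j).\tag{16}$$

Let $H$ extract the coefficient of the unit object from a character. Then
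$$H(\operatorname{ch}\Delta(\sigma))=\lim_{n\to\infty}s_{\sigma[n]}(1,q,q^2,\dots)=\frac{s_\sigma(q,q^2,\dots)}{\prod_{j\ge1}(1-q^j)}.$$
The coefficients of this series dominate a shift of the partition function, so they grow faster than any polynomial. On the other hand, (16) with $w=q^r$ and $t_j=q^j$ gives
$$H(\operatorname{ch}\Delta(\tau))-H(A_{g,r})=\frac{q^{rg}\,s_{(g,\tau)}(q^{-r},q,q^2,\dots)}{(1-q)\cdots(1-q^r)}.$$
This power series is a rational function whose poles are roots of unity. Its coefficients therefore grow at most polynomially.

Suppose $J^{s+1}\Delta(\tau)=0$ for some $s$. Then the Jantzen sum is at most $s\operatorname{ch}\Delta(\tau)$. It is also at least the sum of any $s+1$ of the characters $A_{g,r}$. Applying $H$ shows that the coefficients of $H(\operatorname{ch}\Delta(\tau))$ grow at most polynomially, a contradiction.

So every $J^s\Delta(\tau)$ is nonzero. Their intersection is zero by (3), and hence $\Delta(\tau)$ has infinite length. ∎
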